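\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rSO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\tN}{\tilde\nabla}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
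{\LARGE\bf Vacuum topologies in the\\[2mm] torsion formulation of gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Lled\'o and Sommovigo showed by examples that their torsion formulation of
gravity has vacua on manifolds that the standard formulation excludes. We prove
that a closed manifold of any dimension carries a Euclidean vacuum with abelian
local spin connections if and only if its rational Pontryagin classes vanish.
The same criterion holds in Lorentzian signature for closed manifolds that admit
a Lorentzian metric. The background can be taken uniformly close to any given
metric. In particular all spheres, all closed manifolds of dimension at most
three and all closed oriented four-manifolds of signature zero are Euclidean
vacua.
\end{abstract}

\section{Introduction}

The vacuum Einstein equations are local, but they restrict the topology of a
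compact space severely. A closed Ricci-flat Riemannian manifold of dimension two
or three is flat. In dimension four it obeys the Hitchin--Thorpe inequality, and
in every dimension its fundamental group has an abelian subgroup of finite index
\cite{be}.

Lled\'o and Sommovigo \cite{ls} proposed a change of variables that keeps the
local equations and changes the way in which solutions are glued. One fixes a
background metric, and the gravitational field is carried by a connection with
torsion. This connection has to be global, while the Ricci-flat metrics that it
represents need only exist on patches. They found that the twisted 3-torus,
which has no flat metric, is a vacuum in this sense, and they treated
$S^3\times\R$ similarly.

Both manifolds are parallelizable, and the connection is the one that makes a
global frame parallel, as in teleparallel gravity. This mechanism needs a flat
metric connection on the tangent bundle. In Euclidean signature it forces the
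Euler characteristic to vanish, and the only spheres that it reaches are $S^1$,
$S^3$ and $S^7$. We do not know of later work that enlarges this list. There are
other ways to enlarge the class of Einstein spaces, such as the Einstein
manifolds with skew torsion of Agricola and Ferreira \cite{af} or the theory with
a reference connection studied in \cite{vsm}, but they modify the local
equations.

Here we give a general existence theorem, together with a converse. We call a
vacuum {\it abelian} if its local spin connections satisfy $\rd\Omega=0$ and
$\Omega\wedge\Omega=0$. The examples of \cite{ls} have $\Omega=0$. Our result is
that {\it a closed Riemannian or Lorentzian manifold carries an abelian vacuum of
the same signature if and only if its rational Pontryagin classes vanish}. There
is no further condition on the fundamental group, the Euler characteristic,
orientability or the characteristic classes of finite order.

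The proof rests on an explicit solution that removes the holonomy of a flat plane
bundle across a thin layer. It gives a smooth core to a vortex of the frame
field, in the spirit of the gravitational vortices of Hanson and Regge \cite{hr}.
Its connection does not preserve the background metric. That such connections
escape the Gauss--Bonnet formula goes back to Milnor \cite{mi58}. To show that
these layers suffice we use the decomposition of classifying spaces of
Jackowski, McClure and Oliver \cite{jmo} and a lemma of Milnor \cite{mi}. The
underlying idea of modelling a classifying space by discrete groups, one prime at
a time, is well established \cite{blo}. To produce local coordinates we follow
Haefliger's method for foliations \cite{ha}, using the holonomic approximation
theorem of Eliashberg and Mishachev \cite{em}.

The plan is the following.

Section \ref{sec:vac} defines vacua, states the theorem and proves that the
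condition is necessary.

Section \ref{sec:layer} constructs the layer, and with it an explicit vacuum on
the two-sphere.

Section \ref{sec:bundles} contains the topological part of the proof.

Section \ref{sec:glue} assembles the global solution and lists the resulting
topologies. We close with the questions that remain open.

\section{Vacua in the torsion representation}\label{sec:vac}

Let $\cM$ be a connected manifold of dimension $n$, and let $\eta$ be the
standard diagonal metric of signature $(n_+,n_-)$. Fields are smooth. Coframes
are columns of one-forms, and a connection with form $\Omega$ acts on the
components of a vector as $\rd+\Omega$.

We recall the local variables of \cite{ls}. Let $E$ be an orthonormal coframe of
a background metric $g'$, with Levi--Civita form $\omega$. The physical vielbein
is $V=ME$, where $M$ is an invertible matrix function. The vacuum equations for
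$V$ and its $\mathfrak{so}(\eta)$-valued spin connection $\Omega$ are
\begin{equation}
\rd V+\Omega\wedge V=0,\qquad \mathrm{Ric}(\eta_{ab}V^aV^b)=0.\label{einstein}
\end{equation}
In the torsion representation one regards
\begin{equation}
\tO=M^{-1}\Omega M\label{tilde}
\end{equation}
as a connection form in the frame $E$. By (\ref{einstein}) its torsion is
$$\rd E+\tO\wedge E=-F\wedge E,\qquad F=M^{-1}\rd M.$$
The field equations of \cite{ls} are the equations (\ref{einstein}), rewritten in
terms of $M$ and $\Delta=\tO-\omega$.

\begin{definition}\label{def:vac}
A {\it vacuum} on $\cM$ is a pair $(g',\tN)$, consisting of a metric and a linear
connection, with the following property. There is an open cover $\{\cU_{(i)}\}$,
with $g'$-orthonormal coframes $E^{(i)}$ and solutions
$(V^{(i)}=M^{(i)}E^{(i)},\Omega_{(i)})$ of (\ref{einstein}), such that the form of
$\tN$ in the frame $E^{(i)}$ is given by (\ref{tilde}). The vacuum is
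{\it abelian} if these solutions can be chosen with
$$\rd\Omega_{(i)}=0,\qquad \Omega_{(i)}\wedge\Omega_{(i)}=0.$$
\end{definition}

So the forms $\tO_{(i)}$ obey the gluing law of a connection, and $\Delta$ and
the torsion are global tensors. As on the twisted torus, the local metrics
$\eta_{ab}V^aV^b$ need not agree on overlaps. For an abelian vacuum they are
flat. A Ricci-flat metric is a vacuum with $M=1$, and a product of vacua is a
vacuum.

\begin{theorem}\label{main}
{\sl Let $\cM$ be a closed manifold.

\noindent{\rm (a)} If $\cM$ carries an abelian vacuum, of any signature, then its
rational Pontryagin classes vanish.

\noindent{\rm (b)} Let $g_0$ be a metric on $\cM$, and let
$T\cM=\xi_+\oplus\xi_-$ be an orthogonal splitting into a positive and a negative
definite subbundle. If the rational Pontryagin classes of $\xi_+$ and $\xi_-$
vanish, then there are abelian vacua $(g',\tN)$ with $g'$ arbitrarily close to
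$g_0$ in the $C^0$ topology.

In particular, a closed Riemannian or Lorentzian manifold carries an abelian
vacuum of the same signature if and only if $p_k(\cM)=0$ in $H^{4k}(\cM;\Q)$ for
all $k\geq1$.}

{\sl Proof of {\rm (a)}.} On each patch $\tO\wedge\tO=0$. Since $\rd\Omega=0$,
the curvature of $\tN$ is
$$\tilde R=\rd\tO=-F\wedge\tO-\tO\wedge F.$$
Expand $\tr\,\tilde R^k$ as a sum of cyclic words in the two-forms $F\wedge\tO$
and $\tO\wedge F$. A word that contains both of them contains $\tO\wedge\tO$, so
it vanishes. The remaining terms $\tr(F\wedge\tO)^k$ and $\tr(\tO\wedge F)^k$
cancel, because moving the one-form $F$ past a form of odd degree changes the
sign. Hence $\tr\,\tilde R^k=0$ for all $k\geq 1$, and the Pontryagin forms of
$\tN$ are zero. \fin
\end{theorem}

Part (b) is proved in Section \ref{sec:glue}. The last assertion follows from (a)
and (b), since in those signatures one of $\xi_\pm$ has rank at most one.

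We will recognize vacua by the following local criterion.

\begin{lemma}\label{local}
{\sl Suppose that near each point there are coordinates $y$ such that
$$\tN=D+\sum_l\alpha_l\otimes A_l.$$
Here $D$ is a flat connection preserving $g'$, the $\alpha_l$ are closed
one-forms, and the $A_l$ are endomorphisms with constant matrices in the
coordinates $y$. Suppose that these matrices commute, and are skew for a constant
metric of the same signature as $g'$. Then $(g',\tN)$ is an abelian vacuum.}

{\sl Proof.} After a linear change of coordinates the constant metric is $\eta$.
Write locally $\alpha_l=\rd\varphi_l$ and put
$$\Lambda=\exp\Bigl(-\sum_l\varphi_lA_l\Bigr),\qquad V=\Lambda\,\rd y,\qquad
\Omega=\sum_l\alpha_lA_l.$$
Then $V$ is a vielbein of the flat metric $\eta_{ab}\rd y^a\rd y^b$, and
$\rd V+\Omega\wedge V=0$. Also $\rd\Omega=0$ and $\Omega\wedge\Omega=0$. Let
$E=N\rd y$ be a $D$-parallel, $g'$-orthonormal coframe. Then $M=\Lambda N^{-1}$.
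Since $\Lambda$ commutes with $\Omega$, we get $M^{-1}\Omega M=N\Omega N^{-1}$.
This is the matrix of $\sum_l\alpha_l\otimes A_l$ in the frame $E$, in which the
form of $D$ is zero. \fin
\end{lemma}

\begin{example}{\it Vacua with $\Omega=0$.}\label{tele}

With an empty sum, the lemma says that any flat connection preserving $g'$ is a
vacuum. Conversely, if all the $\Omega_{(i)}$ vanish, then $\tN$ is flat and
preserves $g'$. This is the mechanism of \cite{ls}. \fin
\end{example}

\begin{remark}\label{strong}
In the frame $E^{(i)}$, the Levi--Civita connection of the local metric has the
form $\tO_{(i)}+F_{(i)}$. If one starts from a solution of the standard theory,
the $\tO_{(i)}$ therefore glue exactly when the $F_{(i)}$ define a tensor. This
is the obstruction to the change of variables discussed in \cite{ls}.

Definition \ref{def:vac} does not ask that $F$ be a tensor. Adding that
requirement would give no new Euclidean topology with finite fundamental group.
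Indeed, the local Levi--Civita connections would then glue to a connection
$\nabla$. It is analytic in its normal coordinates \cite{dk}, so its local and
restricted holonomy groups agree \cite[Ch.~II, \S10]{kn}. A local parallel metric
therefore extends to the universal cover. Averaging it over the deck group gives
a Ricci-flat metric on $\cM$. \fin
\end{remark}

\begin{remark}
The bundles $\xi_\pm$ depend on the metric, and not only on its signature. The
2-torus has Lorentzian metrics that are time-orientable and others that are not,
and their orthonormal frame bundles are not isomorphic. So the isomorphism
asserted in \cite[Theorem 2.2]{ls} can fail in indefinite signature. We do not
use it. \fin
\end{remark}

\section{The core of a gravitational vortex}\label{sec:layer}

For $u>0$ let
$$h_u=\begin{pmatrix}u&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
J_u=h_u^{-1}Jh_u=\begin{pmatrix}0&-1/u\\u&0\end{pmatrix}.$$
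The matrix $J_u$ generates the rotations of the metric $\diag(u^2,1)$. For $v>1$
one has $J_1+J_{v^2}=(v+v^{-1})J_v$, which we write as
\begin{equation}
\lambda J_1+\lambda J_{v^2}=(1+2\lambda)J_v,\qquad
\lambda=\frac{v}{(v-1)^2}.\label{identity}
\end{equation}
Two infinitesimal rotations of angle $\lambda$, taken for different metrics, thus
add up to one of angle $1+2\lambda$. The excess can be used to cancel a holonomy.

\begin{lemma}\label{layer}
{\sl Let $P$ be a Euclidean plane bundle over a manifold, with a unit section
$e_1$. Complete it locally to an orthonormal frame $(e_1,e_2)$. Let
$\rd+\alpha J$ be a flat orthogonal connection written in this frame, let $t$ be
a smooth function, and let $v>1$. There are a new metric and a connection
$\nabla$ on $P$ such that:
\begin{itemize}
\item[{\rm (i)}] The new metric is $\diag(u^2,1)$ with $1\leq u\leq v^2$, and
$u=1$ where $t\leq1/4$ or $t\geq11/4$.
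\item[{\rm (ii)}] $\nabla=\rd+\alpha J$ where $t\leq1/4$, and $\nabla=\rd$ where
$t\geq11/4$.
\item[{\rm (iii)}] Near each point $\nabla=D+\alpha A$, where $D$ is flat and
preserves the new metric, and $A$ is a constant multiple of $J_1$ or of $J_v$.
Near points with $t\notin[0,3]$ one can take $A=0$.
\end{itemize}}

{\sl Proof.} Flatness means $\rd\alpha=0$. Choose a smooth function $u=u(t)$ as
in (i), equal to $v^2$ near $t=1$ and to $v$ near $t=2$. Put
\begin{equation}
\nabla=\rd+h_u^{-1}\rd h_u+\alpha\,(cJ_u+A),\label{core}
\end{equation}
where
$$(c,A)=\begin{cases}
\bigl(1+\lambda,\,-\lambda J_1\bigr)& t\leq1,\\
\bigl(1+2\lambda,\,-(1+2\lambda)J_v\bigr)& 1\leq t\leq2,\\
(0,\,0)& t\geq2.\end{cases}$$
On a neighbourhood of $t=1$ the first two expressions for $cJ_u+A$ agree, by
(\ref{identity}). On a neighbourhood of $t=2$ the last two both vanish. So
$\nabla$ is smooth, and near each point it is given by a single pair $(c,A)$.
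Replacing $e_2$ by $-e_2$ changes the sign of $\alpha$ and of the antidiagonal
matrices, and leaves $h_u$ unchanged. Hence $\nabla$ is globally defined.
Property (ii) is read off from (\ref{core}). Finally,
$$D=\nabla-\alpha A=h_u^{-1}\circ(\rd+c\,\alpha J)\circ h_u$$
is flat and preserves $h_u^Th_u$. Where $t\notin[0,3]$ we can take $D=\nabla$, by
(i) and (ii). \fin
\end{lemma}

\begin{example}{\it The two-sphere.}\label{sphere}

Let $\zeta=y^1+\mathrm{i}y^2=r\mathrm{e}^{\mathrm{i}\theta}$ be the coordinate on
$S^2=\C\cup\{\infty\}$. Apply Lemma \ref{layer} to the tangent bundle of
$\C\setminus\{0\}$, with the Euclidean metric and
$$e_1=\partial/\partial y^1,\qquad \alpha=-2\,\rd\theta,\qquad t=4-r,\qquad v=2.$$
The identity (\ref{identity}) reads $2J_1+2J_4=5J_2$. By Lemma \ref{local} we
obtain an abelian vacuum. For $r\leq1$ it is the Euclidean plane, so it extends
over the origin.

For $r\geq4$ the coframe $\mathrm{e}^{-2\mathrm{i}\theta}\rd\zeta$ is orthonormal
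and parallel. In this region replace it by
$$E^1+\mathrm{i}E^2=b(r)\,\mathrm{e}^{-2\mathrm{i}\theta}\rd\zeta,$$
where $b>0$, $b=1$ for $r\leq5$ and $b=r^{-2}$ for $r\geq6$. Take the metric and
the connection for which $E$ is orthonormal and parallel. This is still a vacuum,
by Example \ref{tele}. For $r\geq6$ the coframe is $-\rd(1/\zeta)$, which is
regular at infinity.

So $S^2$ is an abelian vacuum, although it has no flat connection at all. Its
product with $\R^{1,1}$ is a four-dimensional Lorentzian vacuum. \fin
\end{example}

\section{Vortex structures on vector bundles}\label{sec:bundles}

We now describe the data that allow us to use Lemma \ref{layer} in any rank.
Recall that a Euclidean line bundle has a unique orthogonal connection, which is
flat.

\begin{definition}\label{def:vortex}
A {\it vortex structure} on a Euclidean vector bundle $\xi$ over $\cM$ consists
of an open cover $\cM=\cO\cup\cO'$ and:
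\begin{itemize}
\item a flat orthogonal connection on $\xi$ over $\cO'$;
\item an orthogonal splitting $\xi=P_1\oplus\dots\oplus P_m\oplus L$ over $\cO$,
with each $P_i$ of rank two and $L$ of rank at most one;
\item for each $i$, a section $\sigma_i$ of $P_i$, and a flat orthogonal
connection $D_i$ on $P_i$ over the set $\{|\sigma_i|<1\}$.
\end{itemize}
On $\cO\cap\cO'$ we require that all the $\sigma_i$ vanish, and that the
connection on $\xi$ be the direct sum of those on the summands.
\end{definition}

We will use three results from homotopy theory. The letter $\ell$ denotes a
prime. An {\it $\ell$-equivalence} is a map inducing an isomorphism in homology
with coefficients $\Z/\ell$. We write $G^\delta$ for a group $G$ with the
discrete topology.

\begin{itemize}
\item[(H1)] If the identity component of a compact Lie group $Q$ is a torus, then
$BQ^\delta\to BQ$ is an $\ell$-equivalence \cite[Lemma 3]{mi}.

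\item[(H2)] Let $G$ be a compact Lie group. A closed subgroup $Q$ is
{\it $\ell$-stubborn} if its identity component is a torus, its group of
components is an $\ell$-group, and $N_G(Q)/Q$ is finite with no nontrivial normal
$\ell$-subgroup. The category of the orbits $G/Q$, with $Q$ $\ell$-stubborn, has
finite sets of morphisms, and
$$\mathop{\mathrm{hocolim}}_{G/Q}\ EG\times_G(G/Q)\longrightarrow BG$$
is an $\ell$-equivalence \cite[\S1, in particular Theorem 1.4]{jmo}.

\item[(H3)] An $\ell$-equivalence induces a weak equivalence of Bousfield--Kan
$\ell$-completions \cite{bk}. If $Z$ is simply connected and
$\hat Z=\prod_\ell Z^\wedge_\ell$, then $Z$ is the homotopy pullback of
$Z_\Q\to\hat Z_\Q\leftarrow\hat Z$, where the subscript denotes rationalization
\cite{ddk}.
\end{itemize}

Let $K$ be connected and rationally acyclic. The space of pointed maps from $K$
to a simply connected rational space is weakly contractible. So (H3) gives a weak
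equivalence
\begin{equation}
\Map_*(K,Z)\xrightarrow{\ \simeq\ }\Map_*(K,\hat Z).\label{arith}
\end{equation}

\begin{theorem}\label{bundles}
{\sl A Euclidean vector bundle $\xi$ over a closed manifold has a vortex
structure if its rational Pontryagin classes vanish.}

{\sl Proof.} Let $r$ be the rank and $m=\lfloor r/2\rfloor$. Bundles of rank at
most one are flat, so we assume $r\geq2$. Put $G=\rSO(r)$.

\smallskip
{\it Step 1. A universal vortex structure.}
Let $C\cong\Q/\Z$ be the group of plane rotations of finite order. Let
$\bD\subset\rO(2)$ be generated by $C$ and a reflection $\rho$, and consider the
flat plane bundle over $B\bD$. Pulled back to its own disc bundle, it has a
tautological section $\sigma$. Over the circle bundle, $\sigma$ has unit length,
and its orthogonal line is classified by a map to $B\rO(1)$. Attach the mapping
cylinder of this map to the disc bundle, and call the result $\bar U$.

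The plane bundle extends over $\bar U$, and $\sigma$ extends with unit length.
The bundle is flat where $|\sigma|<1$, and $\sigma=0$ on $B\bD\subset\bar U$.
Put
$$\bar\Gamma=\bD^m\times\rO(1)^{r-2m}\subset\rO(r),\qquad
\bar X=\bar U^m\times B\rO(1)^{r-2m},$$
and let $\bar Y$ be the double mapping cylinder of
$$B\rO(r)^\delta\longleftarrow B\bar\Gamma\longrightarrow\bar X.$$
By construction $\bar Y$ carries a bundle of rank $r$ with a continuous vortex
structure.

It suffices to lift the classifying map of $\xi$ along $\bar Y\to B\rO(r)$, since
the pulled back data can be made smooth. Indeed, the flat structures have locally
constant transition functions, so they are already smooth. After shrinking the
open sets slightly, one extends these smooth structures over the $P_i$. One then
approximates the $\sigma_i$ by smooth sections that still vanish on the overlap,
and rescales them.

Let $\bar\cB$ be the homotopy fibre of
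$$(p_1,\dots,p_m):B\rO(r)\longrightarrow\prod_{k=1}^mK(\Q,4k).$$
By hypothesis the classifying map of $\xi$ lifts to $\bar\cB$. We will show that
$\bar\cB\to B\rO(r)$ factors through $\bar Y$ up to homotopy.

\smallskip
{\it Step 2. Homology of the pieces.}
We drop the bar to denote orientation double covers, and we put
$\Gamma=\bar\Gamma\cap G$.

The space $U$ is, up to homotopy, the Thom space of the flat plane bundle over
$BC$. The circle bundle is the homotopy quotient of $\R/\Z$ by $\Q/\Z$, so it is
a $K(\Q,1)$. It is acyclic mod $\ell$, and its fundamental group maps onto $C$.
Hence $U$ is simply connected, and $BC\to U$ is an $\ell$-equivalence for every
$\ell$. By the Thom isomorphism, $H^*(U;\Q)$ is spanned by $1$ and the nonzero
Euler class, whose sign is reversed by the deck transformation.

The universal cover of $X$ is $U^m$, up to homotopy. The deck group
$\Gamma_0=\Gamma/C^m$ changes the signs of the $m$ Euler classes. It consists of
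all sign changes if $r$ is odd, and of the even ones if $r$ is even. Comparing
with the cover $BC^m\to B\Gamma$, we see that $B\Gamma\to X$ is an
$\ell$-equivalence for every $\ell$. Taking invariants gives
\begin{equation}
H^*(X;\Q)=\begin{cases}\Q& r\text{ odd},\\
\Q\oplus\Q\,\mathsf{e}& r\text{ even},\end{cases}\label{cohom}
\end{equation}
where $\mathsf{e}$ is the Euler class of the bundle of rank $r$. The rational
Pontryagin classes of this bundle vanish, because the Euler classes of the planes
have square zero.

The space $\cB$ is simply connected. The map $\cB\to BG$ is an
$\ell$-equivalence, because its fibre is a product of spaces $K(\Q,4k-1)$. The
ring $H^*(BG;\Q)$ is free over $\Q[p_1,\dots,p_m]$, with basis $\{1\}$ for odd
$r$ and $\{1,\mathsf{e}\}$ for even $r$. So $H^*(\cB;\Q)$ is also given by
(\ref{cohom}).

For $r=2$ this finishes the proof. The map $\bar X\to B\rO(2)$ lifts to
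$\bar\cB$. Since $BC\to B\rSO(2)$ has fibre $K(\Q,1)$, the induced map $X\to\cB$
is an $\ell$-equivalence for all $\ell$. It is also a rational equivalence, and
both spaces are simply connected. So $\bar X\simeq\bar\cB$.

From now on $r\geq3$. By van Kampen's theorem, $\pi_1(Y)$ is the quotient of $G$
by the normal closure of $C^m$. This closure contains all half-turns of planes,
and in dimension at least three every plane rotation is a product of two such
half-turns. So $Y$ is simply connected.

\smallskip
{\it Step 3. A section at each prime.}
The reflection $\rho$ in the first plane splits the determinant. Thus the barred
spaces are the Borel constructions of pointed spaces with an involution, which on
classifying spaces of groups is conjugation by $\rho$. In this step and the next,
maps and homotopies are equivariant, in the sense that they are maps of Borel
constructions over and under $B\rO(1)$. The space of such maps is the space of
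homotopy fixed points of the ordinary pointed mapping space. So (\ref{arith})
holds for them as well.

Consider the discrete category whose objects are the $\ell$-stubborn subgroups of
$G$, and whose morphisms $Q\to Q'$ are the $g\in G$ with $gQg^{-1}\subset Q'$.
Let $W_\ell$ be its nerve. It maps to $BG^\delta$, and $\rho$ acts on it by
conjugation. By Thomason's theorem \cite{th}, $W_\ell$ is the homotopy colimit in
(H2) with each term $EG\times_G(G/Q)\simeq BQ$ replaced by its discrete version
$BQ^\delta$. By (H1) and (H2), the composite
\begin{equation}
W_\ell\longrightarrow BG^\delta\longrightarrow Y\longrightarrow BG\label{comp}
\end{equation}
is an $\ell$-equivalence.

We claim that some $\ell$-stubborn subgroup $Q_\ell$ is normalized by
$\bar\Gamma$. Let $\bT=\rSO(2)^m$.

For odd $\ell$ take $Q_\ell=\bT$. A normal $\ell$-subgroup of the Weyl group
commutes with the normal $2$-subgroup $\Gamma_0$. For $m\geq3$ the group
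$\Gamma_0$ is its own centralizer, and for $m\leq2$ the Weyl group is a
$2$-group. So the normal $\ell$-subgroup is trivial, and $\bT$ is stubborn.

For $\ell=2$, take a Sylow $2$-subgroup of $N_{\rO(r)}(\bT)/\bT$ containing the
image of $\bar\Gamma$. Let $Q_2$ be the intersection of its preimage with $G$.
Then $Q_2/\bT$ is a Sylow $2$-subgroup of the Weyl group, so $N_G(Q_2)/Q_2$ has
odd order. This proves the claim.

The object $Q_\ell$ is a fixed base point of $W_\ell$, and its automorphisms give
a lift $B\Gamma\to W_\ell$ of $B\Gamma\to BG^\delta$. Completing (\ref{comp}), we
obtain a homotopy section
$$\beta_\ell:BG^\wedge_\ell\simeq(W_\ell)^\wedge_\ell\longrightarrow
Y^\wedge_\ell$$
of $Y^\wedge_\ell\to BG^\wedge_\ell$. Its restriction to $B\Gamma$ is the natural
map $B\Gamma\to Y^\wedge_\ell$.

\smallskip
{\it Step 4. Assembling the primes.}
Let $\Theta$ be the homotopy fibre of $BG\to BG_\Q$. Since $BG_\Q$ is
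3-connected, $\Theta$ is simply connected. It is rationally acyclic, and
$\Theta\to BG$ is an $\ell$-equivalence for every $\ell$. The group $\Gamma$ is
locally finite, so $B\Gamma$ is rationally acyclic too. Therefore
$B\Gamma\to BG$ lifts to a map $\iota:B\Gamma\to\Theta$.

By (\ref{arith}), the map $\Theta\to\widehat{BG}\to\hat Y$ given by the
$\beta_\ell$ comes from a map $\beta:\Theta\to Y$. The composite of $\beta$ with
$Y\to BG$ is homotopic to the natural map, and $\beta\circ\iota$ is homotopic to
the inclusion $B\Gamma\to Y$. Both statements follow from (\ref{arith}), because
they hold after completion.

Let $Y'$ be the double mapping cylinder of $\Theta\leftarrow B\Gamma\to X$. The
map $\beta$, the inclusion of $X$ and the last homotopy define a map $Y'\to Y$.
On Borel constructions we get $\bar Y'\to\bar Y\to B\rO(r)$. We note three facts.
\begin{itemize}
\item $Y'$ is simply connected, because $\Gamma\to\pi_1(X)$ is onto.
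\item $\Theta\to Y'$ is an $\ell$-equivalence, because $B\Gamma\to X$ is one.
Hence $Y'\to BG$ is an $\ell$-equivalence for every $\ell$.
\item $X\to Y'$ is a rational homology equivalence, because $\Theta$ and
$B\Gamma$ are rationally acyclic.
\end{itemize}
By the third fact the rational Pontryagin classes vanish on $Y'$, and hence on
$\bar Y'$. So $\bar Y'\to B\rO(r)$ lifts to $\bar\cB$. By Step 2, the induced map
$Y'\to\cB$ is a rational equivalence and an $\ell$-equivalence for all $\ell$.
Both spaces are simply connected, so it is a weak equivalence, and so is
$\bar Y'\to\bar\cB$. The composite $\bar\cB\simeq\bar Y'\to\bar Y$ is the
required factorization. \fin
\end{theorem}

\section{Global solutions in the torsion representation}\label{sec:glue}

Lemma \ref{layer} gives matrices that are constant in a frame, while Lemma
\ref{local} needs them to be constant in coordinates. To pass from one to the
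other we use holonomic approximation \cite[Theorem 3.1.1]{em}:

\begin{itemize}
\item[(H4)] Let $\mathcal{Z}\to\cM$ be a smooth fibre bundle, and let
$H\subset\cM$ be a compact subcomplex of a smooth triangulation, of positive
codimension. Let $\mathfrak f$ be a section of the bundle of 1-jets of
$\mathcal Z$, defined near $H$. Then there are a diffeomorphism $\psi$ of $\cM$,
arbitrarily $C^0$-close to the identity, and a section $f$ of $\mathcal Z$ near
$\psi(H)$ whose 1-jet is arbitrarily $C^0$-close to $\mathfrak f$.
\end{itemize}

\subsection{Proof of Theorem \ref{main}(b)}

We take norms with respect to $g_0$ on $\xi_+$ and $-g_0$ on $\xi_-$. By Theorem
\ref{bundles}, both bundles have vortex structures. Let the index $i$ run over
the planes of both. Each $\sigma_i$ extends by zero to a smooth vector field on
$\cM$, and we put $\sigma=\sum_i\sigma_i$.

Where $\sigma_i\neq0$ we use in $P_i$ an orthonormal frame with
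$e_1=\sigma_i/|\sigma_i|$. Where $0<|\sigma_i|<1$ we write $D_i=\rd+\alpha_iJ$ in
this frame.

Multiply the $\sigma_i$ by generic constants slightly larger than one. By Sard's
theorem, the sets $\{|\sigma_i|=1/2\}$ are then compact hypersurfaces in general
position. Their union $H$ is a subcomplex of a smooth triangulation.

\smallskip
{\it Step 1. A flat nonlinear derivative.}
Let $\mathcal Z\subset T\cM$ be the bundle of open balls of radius $1/10$ around
$\sigma$. Choose a smooth function $\kappa$ with $\kappa=1$ on $[0,1/5]$ and
$\kappa=0$ on $[3/10,\infty)$. To a local section $f$ of $\mathcal Z$ we associate
a vector-valued one-form $j(f)$, that is, an endomorphism of $T\cM$.

We define it one summand at a time. On a line $L$, and on $\xi_\pm$ over the
corresponding set $\cO'$, it is the flat covariant derivative of that component
of $f$. For the component $f_i$ in $P_i$ it is
\begin{equation}
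j(f)_i=\begin{cases}
D_if_i& |\sigma_i|<1/10,\\
\rd f_i+\kappa(|f_i|)\,\alpha_iJf_i& 0<|\sigma_i|<1,\\
\rd f_i& |\sigma_i|>2/5.\end{cases}\label{jf}
\end{equation}
These expressions do not depend on the sign of $e_2$. They agree on overlaps,
because $|f_i-\sigma_i|<1/10$. The definitions also agree on $\cO\cap\cO'$, by
Definition \ref{def:vortex}. At each point, the 1-jets of sections correspond
bijectively to the pairs formed by a value $f$ and an endomorphism $j(f)$.

The property that we need is the following.

\begin{itemize}
\item[$(*)$] Suppose that $j(f)$ is invertible at $x$, and let $I$ be a set of
indices with $|\sigma_i(x)|>2/5$. Then there are coordinates
$(f_i^1,f_i^2\ (i\in I),\,z)$ near $x$ with this property: for $i\in I$ and a
constant matrix $A$, acting on $P_i$ and by zero on its orthogonal complement,
$j(f)^{-1}A\,j(f)$ has matrix $A$ in the block $(f_i^1,f_i^2)$ and zero elsewhere.
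\end{itemize}

To prove it, we find for each summand functions whose differentials are an
invertible linear combination of the corresponding components of $j(f)$. Where
$j(f)$ is a flat linear derivative, take the components of $f$ in a parallel
frame. In the middle case of (\ref{jf}), write $\alpha_i=\rd\varphi$ and let
$\Phi_\tau$ be the flow on $\R^2$ of the vector field $w\mapsto\kappa(|w|)Jw$.
A flow preserves its generator, so
$$\rd\bigl(\Phi_\varphi(f_i)\bigr)
=(\Phi_\varphi)_*\bigl(\rd f_i+\kappa(|f_i|)\,\rd\varphi\,Jf_i\bigr),$$
and we take the components of $\Phi_\varphi(f_i)$. For $i\in I$ we take the
components of $f_i$ itself, for which $\rd f_i=j(f)_i$.

Since $j(f)$ is invertible, all these functions together are coordinates. Let $z$
denote those that do not come from $I$. Then
$\ker\rd z=j(f)^{-1}\bigl(\bigoplus_{i\in I}P_i\bigr)$. So $j(f)$ sends
$\partial/\partial f_i^1,\partial/\partial f_i^2$ to the frame $e_1,e_2$ of $P_i$,
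and it sends the vectors $\partial/\partial z$ into the other summands. This
proves $(*)$.

\smallskip
{\it Step 2. Placing the layers.}
Apply (H4) to the field of 1-jets with value $\sigma$ and endomorphism the
identity. We get $\psi$ and $f$, with $j(f)$ as close to the identity as we wish
near $\psi(H)$. Using a cutoff function, choose an automorphism $j$ of $T\cM$ that
is equally close to the identity and equals $j(f)$ on an open neighbourhood
$\mathcal N$ of $\psi(H)$.

Put $s_i=|\sigma_i|\circ\psi^{-1}$. We may assume that
$\bigl|s_i-|\sigma_i|\bigr|<1/20$. By compactness there is $0<a<1/20$ such that
all the layers
$$\Sigma_i=\{|s_i-1/2|\leq a\}$$
lie in $\mathcal N$. On $\Sigma_i$ we have $2/5<|\sigma_i|<3/5$, so both the frame
of $P_i$ and the form $\alpha_i$ are defined there.

Fix $v>1$. Near $\Sigma_i$, apply Lemma \ref{layer} to $(P_i,D_i)$ with
$$t=\frac{3}{2a}\Bigl(s_i-\frac12+a\Bigr).$$
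Where $s_i<1/2-a$ we have $|\sigma_i|<1$, and we use the connection $D_i$. Where
$s_i>1/2+a$ we have $\sigma_i\neq0$, and we use the connection $\rd$ of the frame
$(e_1,e_2)$. In both regions we keep the original metric. By (i) and (ii) of the
lemma, this defines a smooth metric and connection on the whole of $P_i$.

Take the direct sum of these data and those of $L$. On $\cO\cap\cO'$ we have
$s_i<1/20$, so the sum agrees there with the original metric and the flat
connection over $\cO'$. Doing this for both $\xi_\pm$, and restoring the sign on
$\xi_-$, we obtain a metric $\hat g$ and a connection $\hat\nabla$ on $T\cM$. We
define
$$g'=\hat g(j\,\cdot\,,j\,\cdot\,),\qquad \tN=j^{-1}\circ\hat\nabla\circ j.$$

\smallskip
{\it Step 3. The field equations.}
Let $x\in\cM$, and let $I$ be the set of indices with $x\in\Sigma_i$. By (iii) of
Lemma \ref{layer}, near $x$ we have
$$\tN=D+\sum_{i\in I}\alpha_i\otimes j^{-1}A_i\,j.$$
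Here $D$ is flat and preserves $g'$, and $A_i$ acts on $P_i$ as a constant
multiple of $J_{u_i}$, with $u_i\in\{1,v\}$.

If $I$ is empty, Lemma \ref{local} applies in any coordinates. Otherwise
$x\in\mathcal N$, so $j=j(f)$ near $x$. In the coordinates given by $(*)$, the
endomorphisms $j^{-1}A_i\,j$ are constant. They occupy different blocks, so they
commute. They are skew for the constant metric
$$\sum_{i\in I}\pm\bigl(u_i^2(\rd f_i^1)^2+(\rd f_i^2)^2\bigr)
+\sum_\mu\pm(\rd z^\mu)^2.$$
We take the sign of each block according to whether $P_i$ lies in $\xi_+$ or in
$\xi_-$, and the remaining signs so that the signature is $(n_+,n_-)$. By Lemma
\ref{local}, $(g',\tN)$ is an abelian vacuum.

Finally, $\hat g$ differs from $g_0$ only by the factors $u^2\in[1,v^4]$. Since
$v$ can be taken arbitrarily close to $1$, and $j$ to the identity, $g'$ is
arbitrarily close to $g_0$. \fin

\subsection{New topologies}

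Unless stated otherwise, manifolds here are closed and the signature is
Euclidean.

\begin{example}{\it Dimensions up to four.}

There are no Pontryagin classes in dimension at most three. So every surface and
every three-manifold is an abelian vacuum.

An oriented four-manifold has $p_1[\cM]=3\,\mathrm{sign}(\cM)$. It is therefore an
abelian vacuum if and only if its signature is zero. A non-orientable
four-manifold has $H^4(\cM;\Q)=0$, so it is always an abelian vacuum. In
Lorentzian signature one only adds the condition $\chi(\cM)=0$, which is needed
for a background metric to exist.

For instance, the connected sum of $k\geq2$ copies of $S^1\times S^3$ is a
Euclidean vacuum. Its Euler characteristic is $2-2k<0$. So it has no Einstein
metric, for any cosmological constant \cite{be}, and the mechanism of Example
\ref{tele} does not apply to it. \fin
\end{example}

\begin{example}{\it Compactifications.}

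The rational Pontryagin classes vanish for all stably parallelizable manifolds,
including the spheres $S^n$ and their products. They vanish for all manifolds of
constant curvature, including the hyperbolic ones. They also vanish in dimension
at most seven when $b_4=0$, and in particular for all simply connected
five-manifolds.

Each of these is an abelian vacuum. Its product with Minkowski space is a
Lorentzian vacuum of the torsion formulation, without matter fields or
cosmological constant. \fin
\end{example}

\section{Conclusions}

We have determined which closed manifolds carry abelian vacua of the torsion
formulation, in Euclidean and in Lorentzian signature. Once a background metric
exists, the rational Pontryagin classes are the only obstruction, and when they
vanish the backgrounds of such vacua are $C^0$-dense among all metrics of that
signature. Every solution constructed here is locally flat space. What is global
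is the connection with torsion, and not the local flat metrics.

The converse part of Theorem \ref{main} concerns abelian vacua only. The K3
surface is Ricci-flat and has $p_1\neq0$, so some restriction is needed. We have
not decided whether non-abelian vacua exist on every closed manifold; a first case
to settle is $\C P^2$. In signatures with $n_+,n_-\geq2$ there also remains a gap
between the necessary condition (a) and the sufficient condition (b).

\end{document}
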